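# Bergman's question on retracts of free groups, by counting edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Snopce, Tanushevski and Zalesskii proved that a retract of a free group meets every rank-two subgroup $H$ in a retract of $H$, and that this fails in every higher rank. Their proof of the positive statement uses test elements and free pro-$p$ groups. We prove the whole theorem from textbook facts about free groups. The positive statement, in a sharper form, follows from one count of vertices and edges. All the counterexamples follow from one identity.

## 1. Introduction

A subgroup $R\le F$ is a *retract* if some homomorphism $r\colon F\to R$, called a *retraction*, is the identity on $R$. Let $F_n$ be free of finite rank $n\ge 2$. Bergman [3] asked whether $H\cap R$ is a retract of $H$ whenever $R$ is a retract of $F_n$ and $H\le F_n$ is finitely generated. The answer is the main theorem of [11].

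**Theorem A** (Snopce–Tanushevski–Zalesskii).

(i) *If $H\le F_n$ has rank two and $R$ is a retract of $F_n$, then $H\cap R$ is a retract of $H$.*

(ii) *For all $m\ge3$ and $1\le k\le n-1$ there are a subgroup $H\le F_n$ of rank $m$ and a retract $R$ of $F_n$ of rank $k$ such that $H\cap R$ is not a retract of $H$.*

### Previous work

The only earlier proof I know is the original one. Its part (i) uses:

- Turner's characterization of test elements [14];
- Howson's theorem and a lemma on subgroups covered by retracts;
- a result of Lubotzky on free factors of free pro-$p$ groups [9];
- several results on pro-$p$ test elements from [10], notably that every test element of $F_2$ remains one in some pro-$p$ completion.

Its part (ii) lifts the words $x[x,y]^j$ to a family of dihedral covers. The word grows with $m$, and the construction depends on the parity of $m$.

Antolín and Jaikin-Zapirain [2] later proved the Dicks–Ventura conjecture that $\operatorname{rk}(H\cap R)\le\operatorname{rk}H$ for all $H$. A bound on the rank does not decide whether $H\cap R$ is a retract of $H$.

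### What is new

We prove Theorem A without any of these results. For (i) we prove a sharper statement, not given in [11], which identifies the retraction.

**Theorem B.** *Let $r\colon F_n\to R$ be a retraction and let $H\le F_n$ have rank two. Then $H\cap R$ is a free factor of $H$, or $r(H)\le H$.*

This implies A(i). A free factor is a retract, and if $r(H)\le H$ then $r$ itself retracts $H$ onto $H\cap R$.

For (ii) we show that a single word of length five, conjugate to the smallest example in [11], works for all $m$, $k$ and $n$.

### Sources of the ideas

Proposition 3 below is known, although we prove it from scratch. Part (a) is the rank-two case of a theorem of Baumslag and Steinberg [4]. Both parts are special cases of the dependence theorems of Louder [6] and Louder–Wilton [8].

The quotient graph in Lemma 1 and the idea of studying it in a compatible order (a *stacking*) come from [6, 7, 8]. Here an edge count replaces the homology of the adjunction space and the up-down lemma of [8]. A bi-invariant order replaces the tower construction of stackings in [7]; for related uses of orders, compare [1].

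## 2. Standard facts

Write $F=F_n$ and fix a basis. We use only the following facts.

**Groups.** Subgroups of $F$ are free. Every nontrivial element is a power of an element that is not a proper power. Roots are unique: $g^j=h^j$ with $j\ne0$ implies $g=h$. Since $F_2$ is Hopfian, a homomorphism $F_2\to F$ with noncyclic image is injective.

**Order.** $F$ has a total order invariant under left and right multiplication, hence under conjugation [5, §1.2.3]. To obtain one, embed $F$ in the integer power series in noncommuting variables by Magnus's map $x\mapsto 1+t_x$. Order monomials by degree and then lexicographically, and compare two series at the first coefficient where they differ.

**Graphs** [12]. Each edge $e$ has an origin $o(e)$, a terminus $t(e)$ and a label in the basis. A path spells a word, where an $x$-edge crossed backwards spells $x^{-1}$. A graph is *folded* if distinct edges with the same label have distinct origins and distinct termini.

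The *group* of a connected graph with a base vertex is the subgroup of $F$ spelled by the closed paths at that vertex. It has one generator for each edge outside a spanning tree. For a finite graph this gives $1-\chi$ generators, where $\chi=|V|-|E|$. If the graph is folded, these generators form a basis. In that case the group of any connected subgraph containing the base vertex is a free factor.

## 3. The counting lemma

Let $c$ be a cyclically reduced word of length $\ell\ge1$ that is not a proper power. Let $\Gamma$ be a finite folded graph, not necessarily connected. Let $A$ be a set of $d$ vertices such that from each vertex of $A$ there is a path that spells $c$ and ends in $A$.

Because $\Gamma$ is folded, these $d$ paths occupy distinct vertices, and cross distinct edges, at each step. In particular their endpoints are all of $A$.

Let $P$ be obtained from $\Gamma$ by gluing the $d$ paths together: for every $i$, identify their $i$-th vertices and identify their $i$-th edges. Then $P$ is a labelled graph, possibly not folded, in which $A$ has become one vertex. We take that vertex as the base.

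**Lemma 1.** *If $d\ge2$ and $\Gamma$ has at most $d\ell/2$ edges, then $\chi(P)>\chi(\Gamma)$.*

*Proof.* Let $Z$ be the cycle of length $\ell$ that spells $c$. It is folded because $c$ is cyclically reduced. For each vertex or edge $z$ of $Z$, let $A_z$ be the set of $d$ vertices or $d$ edges of $\Gamma$ that our paths occupy at position $z$. Thus $P$ arises by collapsing every $A_z$ to one vertex or one edge. For an edge $e$ of $Z$, all edges in $A_e$ have the label of $e$, and $o,t$ map $A_e$ bijectively onto $A_{o(e)},A_{t(e)}$.

*Ordering $Z$.* For a vertex $v$ of $Z$, let $c_v\in F$ be the rotation of $c$ read from $v$. These elements are distinct, since $c$ is not a proper power. Order the vertices by comparing the elements $c_v$ in $F$. Order the edges first by label and then by origin.

If $e$ has label $x$, then $c_{t(e)}=x^{-1}c_{o(e)}x$. Conjugation preserves the order, so for edges with the same label,
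$$e'<e\quad\Longrightarrow\quad o(e')<o(e)\ \text{ and }\ t(e')<t(e).\tag{1}$$

*Counting.* Start from the partition of $V(\Gamma)$ into singletons. For each vertex $v$ of $Z$, in increasing order, merge the classes that meet $A_v$. Separately, do the same to $E(\Gamma)$ with the sets $A_e$. Let $N(z)$ be the number of classes that meet $A_z$ just before its turn. Then
$$|V(P)|=|V(\Gamma)|-\sum_v\bigl(N(v)-1\bigr),\qquad |E(P)|=|E(\Gamma)|-\sum_e\bigl(N(e)-1\bigr).\tag{2}$$

Suppose two edges of $A_e$ are in the same class before the turn of $e$. Then they are linked by a chain of overlapping sets $A_{e'}$ with $e'<e$, all with the label of $e$. By (1), their origins are in the same class before the turn of $o(e)$, and their termini before the turn of $t(e)$. Hence
$$N(o(e))\le N(e)\quad\text{and}\quad N(t(e))\le N(e).\tag{3}$$

The cycle $Z$ has $\ell$ edges and $\ell$ vertices, each of valence two. So (2) and (3) give
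$$\chi(P)-\chi(\Gamma)=\sum_eN(e)-\sum_vN(v)=\sum_e\Bigl(N(e)-\frac{N(o(e))+N(t(e))}{2}\Bigr)\ge0 .$$

Suppose equality holds. Then every inequality in (3) is an equality, so $N$ is constant around $Z$. Its value on the least edge is $d$, since no edges have been merged at that point. Now (2) gives
$$|E(P)|\le d\ell/2-(d-1)\ell\le0 .$$
This is absurd, because $P$ contains a path spelling $c$. ∎

## 4. Rank two

Say that $w$ *fills* $H$ if $w\in H$ and $w$ lies in no proper free factor of $H$. In the next two statements, $c$ is again cyclically reduced of length $\ell\ge1$ and not a proper power.

**Lemma 2.** *Let $H\le F$ have rank two and suppose that $c^d$ fills $H$, where $d\ge1$. In the coset graph of $H$, which has an $x$-edge from $Hg$ to $Hgx$ for each basis letter $x$, let $\Gamma_H$ be the subgraph traced by the closed path spelling $c^d$ from the vertex $H$. Then $\Gamma_H$ has group $H$, Euler characteristic $-1$, and at most $d\ell/2$ edges.*

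*Proof.* The coset graph is folded and has group $H$. So the group of $\Gamma_H$ is a free factor of $H$. It contains $c^d$, so it is $H$, and therefore $\chi(\Gamma_H)=-1$.

Suppose the closed path crosses some edge $e$ exactly once. The rest of the path joins the ends of $e$, so some spanning tree of $\Gamma_H$ avoids $e$. This tree gives a basis $p,q$ of $H$, with $p$ corresponding to $e$, in which $c^d=q^ip^{\pm1}q^j$. Then $c^d,q$ is a basis of $H$, so $c^d$ does not fill $H$, a contradiction. Hence the path, of length $d\ell$, crosses every edge at least twice. ∎

**Proposition 3.** *Let $H,S\le F$ have rank two.*

(a) *If a power of $c$ fills $H$, then $c$ lies in $H$ and fills it.*

(b) *If $c$ fills both $H$ and $S$, then some rank-two subgroup of $F$ contains both $H$ and $S$.*

*Proof.* (a) Let $d\ge1$ be least with $c^d\in H$. Every power of $c$ in $H$ is a power of $c^d$, so $c^d$ fills $H$. Suppose $d\ge2$. Apply Lemma 1 to $\Gamma_H$ with $A=\{H,Hc,\dots,Hc^{d-1}\}$. The graph $P$ is connected and $\chi(P)\ge0$, so its group is cyclic. But that group contains $H$, since closed paths in $\Gamma_H$ map to closed paths in $P$ spelling the same words. Hence $d=1$.

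(b) Apply Lemma 1 to the disjoint union $\Gamma_H\sqcup\Gamma_S$, with $A$ the two base vertices. This graph has $\chi=-2$ and at most $\ell/2+\ell/2$ edges, as the lemma requires for $d=2$. The graph $P$ is connected and $\chi(P)\ge-1$, so its group has rank at most two. That group contains $H$ and $S$, so its rank is exactly two. ∎

**Proof of Theorem B.** First, $R$ is closed under taking roots. Indeed, if $g^j\in R$ with $j\neq0$, then $r(g)^j=g^j$, so $g=r(g)\in R$.

Assume that $H\cap R$ is not a free factor of $H$; in particular it is nontrivial. We claim that some $w\in H\cap R$ fills $H$. The nontrivial proper free factors of $H$ are the subgroups $\langle p\rangle$ with $p$ in a basis of $H$.

- If $H\cap R$ is not cyclic, let $w$ be a nontrivial commutator of two of its elements. It fills $H$, since each such $\langle p\rangle$ meets $[H,H]$ trivially.
- If $H\cap R$ is cyclic, let $w$ generate it. If $w\in\langle p\rangle$, then $p\in R$, so $H\cap R=\langle p\rangle$, contrary to our assumption.

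Write $w$ as a power of an element $c$ that is not a proper power. After conjugating $H$, $R$ and $r$ simultaneously, we may assume that $c$ is cyclically reduced. Then $c\in R$, and $c$ fills $H$ by Proposition 3(a). Put $S=r(H)$. It contains $r(c)=c$.

If $S$ is cyclic, then $S=\langle c\rangle\le H$, because $c$ is not a proper power.

If $S$ is not cyclic, then $r\colon H\to S$ is an isomorphism fixing $c$, so $c$ fills $S$ too. By Proposition 3(b), some rank-two subgroup $K$ contains $H$ and $S$. The image $r(K)$ contains $S$, so it is not cyclic, and $r$ is injective on $K$. For $h\in H$, the elements $h$ and $r(h)$ of $K$ have the same image under $r$. So $r(h)=h$.

In both cases $r(H)\le H$. This proves Theorem B, and with it Theorem A(i). ∎

## 5. Rank at least three

**Proof of Theorem A(ii).** Let $x,y,z_1,\dots,z_{n-2}$ be a basis of $F_n$. Put
$$w=x^{-1}y^{-1}x^2y,\qquad R=\langle w\rangle*\langle z_1,\dots,z_{k-1}\rangle .$$
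Then $R$ has rank $k$. Send $x$ to $w$, fix $z_1,\dots,z_{k-1}$, and send the other basis elements to $1$. This homomorphism sends $w$ to $w^{-1}w^2=w$, so it is a retraction onto $R$.

Consider the folded graph with vertices $-1,0,\dots,m-2$, base vertex $0$, and the following edges:

- a $y$-edge $j\to j+1$ for $-1\le j<m-2$;
- $x$-edges $0\to1$ and $1\to0$;
- an $x$-loop at each vertex other than $0$ and $1$.

The $y$-edges form a spanning tree. So the group $H$ of this graph has rank $m$, with basis
$$a=y^{-1}xy,\qquad b=xy^{-1},\qquad u=yx,\qquad y^jxy^{-j}\quad(2\le j\le m-2).$$

The path spelling $w$ from $0$ visits $0,1,0,1,0,1$, so $w\notin H$. On the other hand, $u^{-1}bub^{-1}=wx^{-1}$ and $x^{-1}a^2=w$, so
$$w^2=(u^{-1}bub^{-1})\,a^2\in H.\tag{4}$$
Since $H\le\langle x,y\rangle$ and $R\cap\langle x,y\rangle=\langle w\rangle$, we get $H\cap R=\langle w^2\rangle$.

Any homomorphism $\rho\colon H\to\langle w^2\rangle$ kills commutators. So (4) gives $\rho(w^2)=\rho(a)^2\in\langle w^4\rangle$, and $\rho$ cannot fix $w^2$. Hence $H\cap R$ is not a retract of $H$. ∎

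This completes the proof of Theorem A.

## 6. A remark on the rank bound

A second theorem of [11] says that $\operatorname{rk}(H\cap R)\le\operatorname{rk}H$ when $\operatorname{rk}H\le3$. It is now a special case of [2], and it is not used above. Considering $S=r(H)$ also removes pro-$p$ groups from its proof, given two results that [11] already quotes:

- an intersection of retracts of a finitely generated free group is a retract (Bergman [3]);
- $\operatorname{rk}(H\cap S)\le\operatorname{rk}H$ for finitely generated $H,S\le F$ with $\operatorname{rk}S\le2$ (Tardos [13]).

Note that $H\cap R=H\cap S$. If $r$ is not injective on $H$, then $\operatorname{rk}S\le2$ by the Hopf property, and Tardos's theorem applies.

If $r$ is injective on $H$, put $K=\langle H,S\rangle$. Then $r$ retracts $K$ onto $S$, and $(r|_H)^{-1}\circ r$ retracts $K$ onto $H$. By Bergman's theorem, $H\cap S$ is a retract of $K$, hence of $H$. Its rank is therefore at most $\operatorname{rk}H$.
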